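\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Restoring the Markov property of stochastic Volterra equations with logarithmic memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

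\begin{document}
\maketitle

\begin{abstract}
\noindent Solutions of stochastic Volterra equations are typically not Markov processes, and their Markovian lifts are infinite-dimensional. We show that the Markov property can nevertheless be restored with very little memory. For uniformly elliptic Lipschitz coefficients and a class of kernels that contains the fractional kernels of every Hurst index $H\in(0,1)$, the solution lies within uniform distance $\eps$ of a function of a Markov chain with $\eps^{-C}$ states. Hence $O(\log(1/\eps))$ bits of memory suffice, as for an ordinary diffusion, whereas discretized multifactor approximations use $O(\log^3(1/\eps))$ bits. The chain can be computed in polynomial time. It is obtained by replacing the memory with a sparse random set of bonds between Haar coefficients of the path, and it anticipates the driving noise. We prove that no polynomial bound is possible without such anticipation, and that ellipticity cannot be omitted.
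\end{abstract}
{\small\textbf{Keywords:} stochastic Volterra equation; Markov property; hidden Markov chain; Markovian approximation; rough volatility; random-cluster representation.}

\section{Introduction}

\subsection{Literature and Motivation}

The Markov property turns expectations into backward recursions over a state space. For a diffusion in fixed dimension, this state space can be replaced, up to an error $\eps$, by a set whose size is polynomial in $1/\eps$. Models with memory, among them rough volatility models \cite{BFG,GJR}, are instead described by stochastic Volterra equations (SVEs)
\begin{equation}\label{eq:SVE}
X_t=x_0+\int_0^tK(t-s)\,b(X_s)\dd s+\int_0^tK(t-s)\,\sigma(X_s)\dd B_s .
\end{equation}
The leading example is the fractional kernel $K(t)=t^{H-1/2}/\Gamma(H+\frac12)$. Friesen, Gerhold and Wiedermann \cite{FGW} proved for a broad class of kernels that $X$ is not a Markov process and that its Markovian lift is infinite-dimensional; see also \cite{FGW2}. Their result raises a quantitative question. How much memory does a Markov process need in order to reproduce $X$ with error $\eps$?

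The known constructions need much more than a diffusion does. Random walk approximations \cite{HJMS,Sot} give non-recombining trees, whose size is exponential in the number of steps. Multifactor approximations \cite{AE,AK,CC,Harms} replace $K$ by a sum of $N$ exponentials. For the fractional kernel, Bayer and Breneis \cite{BB} obtained the error $e^{-c\sqrt N}$, and weak and pathwise versions are given in \cite{BB2,CKP}. Lower bounds for exponential state models of power-law memory appear in \cite{Song}. The multifactor method thus uses $O(\log^2(1/\eps))$ factors, and placing them on a grid gives $\exp(O(\log^3(1/\eps)))$ states. We know of no smaller bound in the literature. Markovian projections \cite{Gy} are cheaper, but they reproduce only the one-dimensional marginals.

In the random walk and multifactor constructions, the state is a summary of the past noise from which the future can be predicted. We show that this requirement is what makes them expensive. If the state may also carry information about the future noise, then polynomially many states are enough.

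\subsection{Discussion of the results}

We work on $[0,1]$, to which any finite horizon can be rescaled. In \eqref{eq:SVE}, $B$ is a $d'$-dimensional Brownian motion and $x_0\in\R^d$. We use two conditions.
\begin{enumerate}
\item[(A)] The maps $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d'}$ are Lipschitz continuous, and $\ua\,\id\le\sigma\sigma^\intercal\le\oa\,\id$ for constants $0<\ua\le\oa$.
\item[(K)] $K=\mathrm{diag}(k^1,\dots,k^d)$. Each entry $k=k^\alpha$ belongs to $C^1(0,\infty)$, and there are $H=H_\alpha\in(0,1)$ and $R=R^\alpha\in C^3(0,\infty)$ such that, for $t>0$, $(k*R)(t)=t$ and
\[
|k^{(j)}(t)|\le Ce^{Ct}t^{H-\frac12-j}\ \ (j=0,1),\qquad
|R^{(j)}(t)|\le Ce^{Ct}t^{\frac12-H-j}\ \ (j=0,\dots,3).
\]
\end{enumerate}
Condition (K) holds for all fractional kernels with $H\in(0,1)$, for completely monotone kernels comparable to $t^{H-1/2}$ with $H<\frac12$, and for all $C^3$ kernels with $k(0)\ne0$; see Section~\ref{sec:examples}. Under (A) and (K), equation \eqref{eq:SVE} has a unique continuous strong solution \cite[Theorem 3.3]{ALP}.

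\begin{definition}\label{def:chain}
A chain approximation of $X$ with $M$ states and $n=2^m\ge2$ steps consists of a time-homogeneous Markov chain $(S_i)_{i=0}^n$ on a set with $M$ elements, defined on an extension of the probability space, and a map $\phi$ from that set to $\R^d$. With $\widehat X_t=\phi(S_{\lfloor nt\rfloor})$, its error is
\[
\Big(\E\sup_{t\in[0,1]}|X_t-\widehat X_t|^2\Big)^{1/2}.
\]
It is called adapted if $B$ is a Brownian motion for some filtration $(\F_t)$ such that $(S_i)$ is adapted to $(\F_{i/n})$ and has the Markov property with respect to $(\F_{i/n})$.
\end{definition}

The error dominates the Wasserstein distance between the laws of $X$ and $\widehat X$ on path space, so it controls all Lipschitz functionals of the path at once. The following is our main result.

\begin{theorem}[polynomially many states]\label{thm:main}
Suppose that (A) and (K) hold. There is $C<\infty$ such that, for every $\eps\in(0,\frac12]$, the solution of \eqref{eq:SVE} has a chain approximation with error at most $\eps$ and with at most $\eps^{-C}$ states and steps. Given the quadrature weights \eqref{eq:weights} of $K$, the transition matrix can be computed deterministically with at most $\eps^{-C}$ elementary operations and evaluations of $b$ and $\sigma$.
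\end{theorem}

Elementary operations are real arithmetic, comparisons, rounding, powers and the exponential function. The bound is optimal up to the value of $C$, since covering the range of a nonconstant continuous path already takes order $1/\eps$ states. The theorem needs neither complete monotonicity nor analyticity of $K$.

It rests on an exact statement about the Euler-type scheme $X^n$ defined in \eqref{eq:scheme}. This scheme uses its entire past at every step. Nevertheless, it becomes a Markov chain after one adds a part $Y$ of its driving noise, defined in Section~\ref{sec:split}, and a single integer of polynomial size.

\begin{theorem}[exact representation]\label{thm:exact}
Suppose that (K) holds, $b$ is measurable and of linear growth, and $\sigma$ is measurable with $\ua\,\id\le\sigma\sigma^\intercal\le\oa\,\id$. There are $\theta,C>0$ with the following property. For all large $n=2^m$ there exist, on an extension of the probability space, positive integer-valued random variables $\Lambda_i$ such that $(X^n_i,Y_i,\Lambda_i)_{i=0}^n$ is a time-inhomogeneous Markov chain on $\R^{2d}\times\mathbb N$ and
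\[
\max_{i\le n}\E[\Lambda_i^\theta]\le n^C .
\]
\end{theorem}

The last result shows that the chains of Theorem~\ref{thm:main} cannot be made adapted, and that the lower bound on $\sigma\sigma^\intercal$ cannot be omitted. Its hypothesis on $k$ holds for the fractional kernels with $H\neq\frac12$.

\begin{theorem}[failure of polynomial bounds]\label{thm:lower}
Let $k$ be a scalar kernel as in (K) such that the functions $k(x+\cdot)$, $0<x\le\frac12$, span an infinite-dimensional subspace of $L^2(0,\frac12)$. For every $A>0$ there is $c>0$ such that each of the following has at least $c\,\eps^{-A}$ states, for all $\eps\in(0,\frac12]$:
\begin{enumerate}
\item[(i)] any adapted chain approximation of $X$ with error at most $\eps$, if (A) and (K) hold and $k$ is a diagonal entry of $K$;
\item[(ii)] any chain approximation with error at most $\eps$ of the process $(B_t,\int_0^tk(t-s)\dd B_s)$, where $B$ is one-dimensional.
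\end{enumerate}
\end{theorem}

The gap between adapted and general chains can be exponential (Example~\ref{ex:delay}). The gap also limits the use of Theorem~\ref{thm:main}: its chains evaluate expectations of path functionals, but optimal stopping on them would exploit information about the future.

We do not optimize the exponent $C$, and we make no claim about practical efficiency. The rough Bergomi model with correlation in $(-1,1)$ is covered (Example~\ref{ex:bergomi}). The rough Heston model is not, because its diffusion coefficient vanishes at zero, and we leave this case open.

\subsection{Random bonds and methodology}

By ellipticity, an additive Gaussian part can be split off the noise. The density of the discretized path then takes the form $e^{-E}\prod_if_i$. The factors $f_i$ contain all the nonlinearity and involve only consecutive times. The energy $E$ contains all the memory, and it is an explicit quadratic form.

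We write $E$ as a sum of interactions $G\eta\eta'$, where $\eta,\eta'$ are integers of order one built from Haar coefficients of the path. The total strength of the interactions that straddle a given time is bounded on each dyadic scale, and is therefore $O(\log n)$. Given the path, we open a bond for each interaction with probability $1-e^{-\lambda}$, where
\[
\lambda=\tfrac12|G|(\eta^2+\eta'^2)-G\eta\eta'\ge0 .
\]
In the joint law of path and bonds, a closed bond carries no interaction at all. The state therefore has to remember only the open bonds that straddle the present time, and these can be described with $O(\log n)$ bits.

The bond construction is that of Edwards and Sokal \cite{ES} for spin systems. Representing long memory by a random selection of past information is also the idea of Kalikow \cite{Kal}, and discrete variables that make continuous ones conditionally independent are studied in \cite{LEG,Wyner}. The decay of singular kernels in wavelet bases is classical \cite{BCR}. The phenomenon has an analogue in critical quantum chains, where general matrix product states are efficient \cite{VC} although Gaussian ones are not \cite{FRC}. Those representations have signed or complex entries. A Markov chain needs nonnegative ones (cf.\ \cite{TV}), and this is what the bonds provide.

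\subsection{Notation}

Throughout, $n=2^m$ is sufficiently large and $h=1/n$. The constants $C,c,\theta>0$ may change from line to line and never depend on $n$ or $\eps$. Sequences are extended by zero to the left of their index set, $\nabla f_l=f_l-f_{l-1}$, and $*$ also denotes discrete convolution. We set
\[
H_*=\min_{\alpha\le d}\min\{H_\alpha,1-H_\alpha\},\qquad \kappa=H_*/8\le\tfrac1{16}.
\]

\subsection{Structure of the work}

Section~\ref{sec:discrete} introduces the scheme, its density and a moment bound. Section~\ref{sec:bonds} constructs the Markov chain and proves Theorems~\ref{thm:main} and~\ref{thm:exact}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:examples} treats examples, and the appendix contains two routine estimates for the scheme.

\section{The discrete Volterra equation}\label{sec:discrete}

In this section, $b$ and $\sigma$ are as in Theorem~\ref{thm:exact} unless (A) is mentioned.

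\subsection{Convolution quadrature}

We discretize by backward Euler convolution quadrature \cite{Lub}, because it preserves the relation between $k$ and $R$. For a function $f$ on $(0,\infty)$ and $l\ge0$, put
\begin{equation}\label{eq:weights}
f_l=\int_0^\infty f(hu)\,\gamma_l(u)\dd u,\qquad\gamma_l(u)=\frac{e^{-u}u^l}{l!}.
\end{equation}
For $i=0,\dots,n$, define
\begin{equation}\label{eq:scheme}
X^n_i=x_0+\sqrt h\sum_{l=1}^iK_{i-l}\,z_l,\qquad
z_l=\sqrt h\,b(X^n_{l-1})+\sigma(X^n_{l-1})\frac{B_{lh}-B_{(l-1)h}}{\sqrt h}.
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:weights}
Let $k,R,H$ be as in (K), and set $\bar k_l=h^{\frac12-H}k_l$ and $\bar R_l=h^{H-\frac12}R_l$. Then $\nabla^2\bar R*\bar k=\delta_0$, and for $0\le l\le n$,
\[
|\nabla^j\bar k_l|\le C(1+l)^{H-\frac12-j}\ \ (j=0,1),\qquad
|\nabla^j\bar R_l|\le C(1+l)^{\frac12-H-j}\ \ (j=0,\dots,3).
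\]
\end{lemma}

\begin{lemma}\label{lem:euler}
Under (A) and (K), $\big(\E\sup_{t\le1}|X_t-X^n_{\lfloor nt\rfloor}|^2\big)^{1/2}\le Cn^{-H_*/4}$.
\end{lemma}

\subsection{Splitting of the noise}\label{sec:split}

Put $\varsigma^2=\ua/2$. After extending the probability space, we can write $z_i=y_i+\varsigma g_i$. Here, conditionally on $(y_l,g_l)_{l<i}$, the vectors $y_i$ and $g_i$ are independent and Gaussian, $g_i$ is standard, and $y_i$ has mean $\sqrt h\,b(X^n_{i-1})$ and covariance $\sigma\sigma^\intercal(X^n_{i-1})-\varsigma^2\id$. Define
\[
V_i^\alpha=h^{-H_\alpha}(X^n_i-x_0)^\alpha,\qquad Y_i=y_1+\dots+y_i,\qquad w_i=(V_i,Y_i)\in\R^{2d}.
\]
Thus $w_0=0$. We assign the index $H_\alpha=\frac12$ to the coordinates $d<\alpha\le2d$ of $w$.

Since $V^\alpha=\bar k^\alpha*z^\alpha$, Lemma~\ref{lem:weights} gives $z^\alpha=\nabla\bar R^\alpha*\nabla V^\alpha$. Given the past and $Y_i$, the variable $V_i^\alpha$ is an affine function of $g_i^\alpha$ with slope $\varsigma\bar k_0^\alpha\ne0$. Consequently, $w=(w_1,\dots,w_n)$ has the Lebesgue density
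\begin{equation}\label{eq:density}
p(w)=e^{-E(w)}\prod_{i=1}^nf_i(w_{i-1},w_i),\qquad
E(w)=\frac1{2\varsigma^2}\sum_{\alpha=1}^d\sum_{i=1}^n\big(\nabla\bar R^\alpha*\nabla V^\alpha-\nabla Y^\alpha\big)_i^2 .
\end{equation}
Up to a constant factor, $f_i$ is the conditional Gaussian density of $y_i$, evaluated at $Y_i-Y_{i-1}$. The energy $E$ depends on the coefficients only through $\varsigma$.

\subsection{Increments on all scales}

For $1\le j\le m$ and $0\le p\le q\le n$, set
\[
\Delta_j(p,q)^2=\sum_{\alpha=1}^{2d}2^{-2jH_\alpha}|w_q^\alpha-w_p^\alpha|^2 .
\]
The next lemma says that increments on different scales have the same joint exponential moments as independent variables, up to constants.

\begin{lemma}\label{lem:moment}
There are $\theta_0,C_0>0$ such that
\begin{equation}\label{eq:M}
\E\exp\Big(\theta_0\sum_{j=1}^m\Delta_j(p_j,q_j)^2\Big)\le n^{C_0}\qquad\text{whenever }0\le q_j-p_j\le2^j\text{ for all }j .
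\end{equation}
Moreover, $\E\exp(\theta_0\max_i|X_i^n|^2)\le Cn$.
\end{lemma}

\begin{proof}
Let $\zeta_l$ be a fixed coordinate of $z_l$ or of $y_l$. Write $\zeta_l=\mu_l+\xi_l$, where $\mu_l$ is the conditional mean given the past. Then $|\mu_l|\le C\sqrt h(1+|X^n_{l-1}|)$, and $\E e^{\langle\varphi,\xi\rangle}\le e^{\oa|\varphi|^2/2}$ for deterministic $\varphi\in\R^n$.

Let $\Phi:\R^n\to\R^N$ be linear with operator norm at most $C$, and let $G$ be an independent standard Gaussian vector in $\R^N$. As in \cite{HKZ},
\begin{equation}\label{eq:subg}
\E e^{\theta|\Phi\xi|^2}=\E e^{\sqrt{2\theta}\langle G,\Phi\xi\rangle}\le\E e^{\theta\oa C^2|G|^2}\le2^N
\end{equation}
for small $\theta$, which does not depend on $N$.

We have $h\sum_{l<n}|K_l|^2\le C$. By the Cauchy--Schwarz and Gronwall inequalities, $\max_i|X_i^n|$ is therefore at most $C$ plus $C$ times the maximum over $i$ of the norm of the martingale part of the sum in \eqref{eq:scheme}. Applying \eqref{eq:subg} with $N=1$ to each coordinate and each $i$ proves the second assertion.

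By H\"older's inequality, it suffices to prove \eqref{eq:M} for a single coordinate. This coordinate equals $\bar k*\zeta$, where $\bar k$ satisfies the bounds of Lemma~\ref{lem:weights} with $H=H_\alpha$; for $\alpha>d$ we take $\bar k\equiv1$. Its normalized increments are $\langle\varphi_j,\zeta\rangle$, where $\varphi_j(l)=2^{-jH}(\bar k_{q_j-l}-\bar k_{p_j-l})$. By Lemma~\ref{lem:weights},
\[
|\varphi_j(l)|\le C2^{-jH}\sum_{t\in\{p_j,q_j\}}(1+|t-l|)^{H-\frac12}\min\Big\{1,\frac{2^j}{1+|t-l|}\Big\}.
\]
Since $\kappa<\min\{H,1-H\}$, this gives $\|\varphi_j\|_{\ell^s}\le C2^{\pm\kappa j}$ for $1/s=\frac12\pm\kappa$. H\"older's inequality yields $|\langle\varphi_j,\varphi_{j'}\rangle|\le C2^{-\kappa|j-j'|}$. Hence the map $\Phi$ with rows $\varphi_1,\dots,\varphi_m$ has bounded operator norm, and
\[
|\Phi\zeta|^2\le2|\Phi\xi|^2+C\big(1+\max_i|X_i^n|^2\big).
\]
We conclude by \eqref{eq:subg} with $N=m$, the second assertion and the Cauchy--Schwarz inequality.
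\end{proof}

\section{The Markov property through random bonds}\label{sec:bonds}

In Subsections \ref{sec:haar}--\ref{sec:size}, $w$ is any random path in $\R^{2d}$ with $w_0=0$ and the following two properties.
\begin{itemize}
\item It satisfies \eqref{eq:M}.
\item It has a density of the form \eqref{eq:density} with respect to $\nu^{\otimes n}$, where $\nu$ is a $\sigma$-finite measure on $\R^{2d}$ and the $f_i\ge0$ are arbitrary measurable functions.
\end{itemize}
All constants depend only on $K$, $\varsigma$, $\theta_0$ and $C_0$.

\subsection{The energy in the Haar basis}\label{sec:haar}

For $1\le j\le m$, let $\cH_j$ be the set of dyadic intervals $I=(p,q]\subseteq(0,n]$ of length $|I|=2^j$. We call $j$ the level of $I$. The nodes of $I$ are $\cN(I)=\{p,\frac{p+q}2,q\}$, with coefficients $c_{I,t}=-1,2,-1$ in this order. We add to $\cH_m$ a second copy $I_*$ of $(0,n]$, with nodes $0,n$ and coefficients $-1,1$. The vectors $\psi_I\in\R^n$ determined by
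\[
\langle\nabla f,\psi_I\rangle=|I|^{-1/2}\sum_{t\in\cN(I)}c_{I,t}f_t
\]
form the orthonormal Haar basis, and $\psi_{I_*}$ is the constant vector. Define
\[
A^\alpha_{JI}=|I|^{H_\alpha-\frac12}\langle\psi_J,\nabla\bar R^\alpha*\psi_I\rangle,\qquad
P_{JI}=\mathbf 1_{\{I=J\}}+\sum_{\alpha=1}^d|A^\alpha_{JI}|^{1-\kappa}.
\]
We write $[I,J]$ for the smallest closed interval containing $I\cup J$.

\begin{lemma}\label{lem:haar}
For all levels $j,j'$, all $J_0\in\cH_{j'}$ and all $i$,
\begin{equation}\label{eq:haar}
\sum_{I\in\cH_j}P_{J_0I}\le C2^{-\kappa|j-j'|},\qquad
\sum_{\substack{I\in\cH_j,\ J\in\cH_{j'}\\ i\in[I,J]}}P_{JI}\le C2^{-\kappa|j-j'|}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha$ and omit it from the notation. The function $F(x)=\sum_{l<x}\bar R_l$ on $\Z$ vanishes for $x\le0$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:F}
|\nabla^sF(x)|\le C(1+|x|)^{\frac32-H-s},\qquad s=0,\dots,4,\quad x\le n .
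\end{equation}
Let $u\le U$ be the two lengths $2^j,2^{j'}$. Two summations by parts give
\begin{equation}\label{eq:AJI}
A_{JI}=-|I|^{H-\frac12}(uU)^{-\frac12}\sum_{t\in\cN(I)}\sum_{t'\in\cN(J)}c_{I,t}\,c_{J,t'}\,F(t'-t).
\end{equation}
Let $Q,Q'$ be dyadic intervals of length $U$ at distance $rU$, where $r\in\{0,1,2,\dots\}$. Let $\Sigma$ be the sum of $|A_{JI}|$ over $I\in\cH_j$ and $J\in\cH_{j'}$ with $I\subseteq Q$ and $J\subseteq Q'$. It has at most $4U/u$ terms.

Suppose first that $r\ge1$. The double sum in \eqref{eq:AJI} is a second difference with step $u/2$ of a second difference with step $U/2$. By \eqref{eq:F} with $s=4$, it is bounded by $Cu^2U^2(rU)^{-5/2-H}$. Hence
\[
\Sigma\le C\,(|I|/U)^{H-\frac12}(u/U)^{\frac12}\,r^{-\frac52-H}.
\]

Suppose next that $r=0$. We have
\[
|F(x+\tfrac u2)-2F(x)+F(x-\tfrac u2)|\le Cu^2(u+|x|)^{-\frac12-H}.
\]
This follows from \eqref{eq:F} with $s=2$ if $|x|\ge u$, and with $s=0$ otherwise. We apply it to the nodes of the shorter interval, separately for each node of the longer one. The interval $I_*$ always counts as the longer one, and the remaining entry satisfies $|A_{I_*I_*}|\le C$ by \eqref{eq:F}. The midpoints of the shorter intervals are spaced $u$ apart, so
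\[
\Sigma\le C\,(|I|/u)^{H-\frac12}(u/U)^{\frac12}\sum_{l=1}^{2U/u}l^{-\frac12-H}.
\]

The last sum is at most $C(U/u)^{(1/2-H)_+}\log(2U/u)$. In both cases, and for both possibilities $|I|\in\{u,U\}$, we obtain
\[
\Sigma\le C(u/U)^{H_*}\log(2U/u)\,(1+r)^{-5/2}\le C(u/U)^{4\kappa}(1+r)^{-5/2}.
\]
By concavity, the corresponding sum of $|A_{JI}|^{1-\kappa}$ is at most
\[
(4U/u)^\kappa\,\Sigma^{1-\kappa}\le C(u/U)^\kappa(1+r)^{-9/4}.
\]
The term $\mathbf 1_{\{I=J\}}$ obeys the same bound. For each $r$, the first sum in \eqref{eq:haar} involves at most three pairs $(Q,Q')$, and the second involves at most $C(1+r)$ pairs. Summing over $r$ proves the lemma.
\end{proof}

\subsection{Integer variables and bonds}

Put $s_{\alpha j}=2^{\lceil jH_\alpha\rceil}$. For every $\alpha\le2d$ and $I=(p,q]\in\cH_j$, we introduce the following integer-valued functions of the path:
\begin{itemize}
\item the number $\sum_{t\in\cN(I)}c_{I,t}\lfloor w_t^\alpha/s_{\alpha j}\rfloor$, with time $q$ and depth $0$;
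\item for each node $t\ge1$ of $I$ and each $\ell\ge1$, the $\ell$-th binary digit of the fractional part of $w_t^\alpha/s_{\alpha j}$, with time $t$ and depth $\ell$.
\end{itemize}
We denote these variables by $\eta_v$. We write $I(v)$, $\tau(v)$ and $\ell(v)$ for the interval, time and depth of $v$, and call $j$ its level. There are at most $6d$ variables with a given interval and depth. Moreover,
\begin{equation}\label{eq:etabound}
|\eta_v|\le4+\Delta_j\big(p,\tfrac{p+q}2\big)+\Delta_j\big(\tfrac{p+q}2,q\big).
\end{equation}

To make these variables local in time, we keep a register $r_i$. For every $\alpha\le2d$ and every level $j$, it lists the integers
\[
\lfloor w_t^\alpha/s_{\alpha j}\rfloor-\lfloor w_i^\alpha/s_{\alpha j}\rfloor,
\]
where $t$ runs through the nodes $t<i$ of the dyadic interval of level $j$ that contains $i$. The register $r_0$ is empty. The following properties are immediate.
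\begin{itemize}
\item The register has at most $4dm$ entries, and each is bounded in modulus by $1+\Delta_j(t,i)$.
\item $r_i$ is a function of $(w_{i-1},r_{i-1},w_i)$.
\item $\eta_v$ is a function of $(w_{\tau(v)},r_{\tau(v)})$.
\end{itemize}

The Haar coefficient $\langle\nabla w^\alpha,\psi_I\rangle$ is a linear combination of the variables attached to $(\alpha,I)$, with coefficients bounded by $4|I|^{H_\alpha-1/2}2^{-\ell(v)}$. Expanding $\nabla V^\alpha$ in the Haar basis and applying Parseval's identity in \eqref{eq:density}, we get
\begin{equation}\label{eq:L}
E=\sum_{\alpha=1}^d\sum_J\Big(\sum_vL^\alpha_{Jv}\eta_v\Big)^2,\qquad |L^\alpha_{Jv}|^{1-\kappa}\le C2^{-\ell(v)/2}P_{JI(v)},
\end{equation}
with deterministic coefficients $L^\alpha_{Jv}$.

A \emph{bond} is a pair $\beta=(v,v')$ such that $\tau(v)<\tau(v')$ and $G_\beta:=2\sum_{\alpha,J}L^\alpha_{Jv}L^\alpha_{Jv'}\ne0$. It is \emph{pending at $i$} if $\tau(v)\le i<\tau(v')$. Collecting the terms of \eqref{eq:L} whose two variables have the same time, we obtain functions $E_i$ with
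\begin{equation}\label{eq:Esplit}
E=\sum_{i=1}^nE_i(w_i,r_i)+\sum_{\beta=(v,v')}G_\beta\,\eta_v\eta_{v'} .
\end{equation}
All series converge absolutely, because only finitely many variables are not binary digits.

\begin{lemma}\label{lem:pending}
Let $g_i(v)$ be the sum of $|G_\beta|^{1-\kappa}$ over the bonds that contain $v$ and are pending at $i$. For all $i$ and $j$,
\[
\sum_{v\text{ of level }j}g_i(v)\le C .
\]
In particular, $|G_\beta|\le C$ for every bond, and $\sum_{\beta\text{ pending at }i}|G_\beta|^{1-\kappa}\le Cm$.
\end{lemma}

\begin{proof}
If a bond between $v$ and $v'$ is pending at $i$, then $i\in[I(v),I(v')]$. We use \eqref{eq:L} and the subadditivity of $x\mapsto x^{1-\kappa}$, and sum over the depths. This bounds the sum in question by
\[
C\sum_{I\in\cH_j}\sum_{J,I'}P_{JI}P_{JI'}\mathbf 1_{\{i\in[I,I']\}} .
\]
Note that $[I,I']\subseteq[I,J]\cup[J,I']$.

Consider first the terms with $i\in[I,J]$. The sum over $I'$ is bounded by the first inequality in \eqref{eq:haar}. The remaining sum over $I$ and $J$ is bounded by the second.

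Consider now the terms with $i\in[J,I']$, where $J\in\cH_{j'}$ and $I'\in\cH_{j''}$. Summing first over $I$ and then over $(J,I')$ gives at most $C2^{-\kappa|j-j'|}2^{-\kappa|j'-j''|}$. The sum of this over $j'$ and $j''$ is bounded.
\end{proof}

\subsection{Construction of the Markov chain}

For a bond $\beta=(v,v')$, set
\begin{equation}\label{eq:lambda}
\lambda_\beta=\tfrac12|G_\beta|(\eta_v^2+\eta_{v'}^2)-G_\beta\eta_v\eta_{v'},\qquad\text{so that}\quad 0\le\lambda_\beta\le|G_\beta|(\eta_v^2+\eta_{v'}^2).
\end{equation}
Given $w$, declare the bonds \emph{open} independently, with probabilities $1-e^{-\lambda_\beta}$. The set $\mathcal O$ of open bonds is almost surely finite, since $\sum_\beta\lambda_\beta<\infty$. Define
\[
\omega_i=\{(\beta,\eta_v):\beta=(v,v')\in\mathcal O\text{ is pending at }i\},\qquad S_i=(w_i,r_i,\omega_i).
\]
The pair $(r_i,\omega_i)$ takes values in the countable set $\mathcal L_i$ of all $(r,\omega)$ of the following form: $r$ is an integer vector of the length of $r_i$, and $\omega$ is a finite set of pairs $(\beta,y)$ with distinct bonds $\beta$ pending at $i$ and $y\in\Z$. The state $S_0$ is deterministic.

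\begin{proposition}\label{prop:markov}
The law of $(S_1,\dots,S_n)$ has a density of the form $\prod_{i=1}^nT_i(S_{i-1},S_i)$ with respect to the product of $\nu^{\otimes n}$ and counting measure. In particular, $(S_i)$ is a Markov chain.
\end{proposition}

\begin{proof}
The density of $(w,\mathcal O)$ is
\[
\prod_{i=1}^nf_i(w_{i-1},w_i)\cdot\exp\Big(-E-\sum_\beta\lambda_\beta\Big)\cdot\prod_{\beta\in\mathcal O}\big(e^{\lambda_\beta}-1\big).
\]
By \eqref{eq:Esplit} and \eqref{eq:lambda}, the products $\eta_v\eta_{v'}$ cancel in the exponent:
\[
E+\sum_\beta\lambda_\beta=\sum_iE_i(w_i,r_i)+\frac12\sum_{\beta=(v,v')}|G_\beta|(\eta_v^2+\eta_{v'}^2).
\]
Each term on the right depends on $(w_i,r_i)$ for a single $i$. If $\beta=(v,v')$ is open and $\tau(v')=i$, then $(\beta,\eta_v)$ is recorded in $\omega_{i-1}$, and $\eta_{v'}$ is a function of $(w_i,r_i)$. Hence the product of the factors $e^{\lambda_\beta}-1$ over these bonds is a function of $(S_{i-1},S_i)$.

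Every bond is pending at some time, so the map $(w,\mathcal O)\mapsto(S_1,\dots,S_n)$ is injective. Its range consists of the sequences that satisfy the following constraints for every $i$:
\begin{itemize}
\item $r_i$ is the prescribed function of $(w_{i-1},r_{i-1},w_i)$;
\item the entries of $\omega_{i-1}$ with $\tau(v')>i$ are exactly the entries of $\omega_i$ with $\tau(v)<i$;
\item every entry $((v,v'),y)$ of $\omega_i$ with $\tau(v)=i$ has $y=\eta_v(w_i,r_i)$.
\end{itemize}
These constraints involve only $(S_{i-1},S_i)$. Including their indicators in $T_i$ gives the product form.

Finally, put $U_n=1$ and $U_{i-1}(s)=\int T_i(s,s')U_i(s')\dd s'$, where the integral is taken with respect to $\nu$ and counting measure. Then $(S_i)$ is a Markov chain with transition densities
\begin{equation}\label{eq:doob}
T_i(s,s')\,U_i(s')/U_{i-1}(s).\qedhere
\end{equation}
\end{proof}

\subsection{Size of the state}\label{sec:size}

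For $(r,\omega)\in\mathcal L_i$, define
\[
\pi(r,\omega)=e^{-|r|_1}\prod_{(\beta,y)\in\omega}\frac{|G_\beta|\wedge1}{2(1+y^2)} .
\]
One may think of $-\log\pi$ as the length of a code for $(r,\omega)$.

\begin{proposition}\label{prop:size}
Let $\theta=\kappa/4$. There is $C_1$ such that, for every $i$,
\[
\sum_{(r,\omega)\in\mathcal L_i}\pi(r,\omega)\le n^{C_1},\qquad\E\big[\pi(r_i,\omega_i)^{-\theta}\big]\le n^{C_1}.
\]
\end{proposition}

\begin{proof}
In this proof, $\beta=(v,v')$ runs over the bonds pending at $i$. The first sum is at most $3^{4dm}\prod_\beta(1+2|G_\beta|)$, which is at most $e^{Cm}$ by Lemma~\ref{lem:pending}.

For the second bound, conditional independence of the bonds gives
\[
\log\E\big[\pi(r_i,\omega_i)^{-\theta}\,\big|\,w\big]\le\theta|r_i|_1+\sum_\beta(1-e^{-\lambda_\beta})\Big(\frac{2(1+\eta_v^2)}{|G_\beta|\wedge1}\Big)^\theta .
\]
We use $1-e^{-\lambda}\le\lambda^{1-\kappa/2}$, the bound in \eqref{eq:lambda}, and $|G_\beta|\le C$. Each summand is then at most
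\[
C|G_\beta|^{1-\kappa}\big(1+\eta_v^2+\eta_{v'}^2\big)^{1-\kappa/4}.
\]
The growth in $r_i$ and $\eta$ is thus less than quadratic. By Lemma~\ref{lem:pending}, for every $\delta>0$,
\[
\log\E\big[\pi(r_i,\omega_i)^{-\theta}\,\big|\,w\big]\le C_\delta m+\delta\Big(|r_i|^2+\sum_vg_i(v)\eta_v^2\Big).
\]
Now apply \eqref{eq:etabound}, the bound on the register entries, and Lemma~\ref{lem:pending} on each level. They provide deterministic probability measures $\mathsf m_j$ on the pairs $(p,q)$ with $0\le q-p\le2^j$ such that
\[
|r_i|^2+\sum_vg_i(v)\eta_v^2\le Cm+C\sum_{j=1}^m\int\Delta_j(p,q)^2\dd\mathsf m_j(p,q).
\]
The constant $C$ here does not depend on $\delta$, so we may choose $\delta$ with $C\delta\le\theta_0$. Jensen's inequality for $\mathsf m_1\otimes\dots\otimes\mathsf m_m$ and \eqref{eq:M} then give $\E[\pi(r_i,\omega_i)^{-\theta}]\le e^{Cm}n^{C_0}$.
\end{proof}

\subsection{Proofs of the main results}

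\begin{proof}[Proof of Theorem \ref{thm:exact}]
By \eqref{eq:density} and Lemma~\ref{lem:moment}, the construction applies to $w=(V,Y)$, with $\nu$ the Lebesgue measure. Enumerate $\mathcal L_i$ in order of decreasing $\pi$, and let $\Lambda_i$ be the position of $(r_i,\omega_i)$ in this list. Then $(X_i^n,Y_i,\Lambda_i)$ is a one-to-one function of $S_i$, so it is a Markov chain by Proposition~\ref{prop:markov}. The first bound in Proposition~\ref{prop:size} gives $\Lambda_i\,\pi(r_i,\omega_i)\le n^{C_1}$. The second then gives $\E[\Lambda_i^\theta]\le n^{(1+\theta)C_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: rounding.} Let $w$ and $p$ be as in Section~\ref{sec:split}, and let $D=[-n^2,n^2)^{2dn}$. Using only the term $j=m$ in \eqref{eq:M}, we find $\P[w\notin D]\le n^Ce^{-\theta_0n^2}$.

On $D$, the function $\log p$ is Lipschitz continuous for the maximum norm, with constant $Cn^5$. Indeed, by (A), each $\log f_i$ has Lipschitz constant at most $Cn^4$ there. The energy $E$ has Lipschitz constant at most $Cn^3$, because $\sum_{l\le n}|\nabla^2\bar R_l^\alpha|\le C$.

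Let $\bar w$ be obtained by rounding the coordinates of $w$ down to $n^{-11}\Z$. Put $\mathbb L=(n^{-11}\Z\cap[-n^2,n^2))^{2d}$, and let $\mu$ be the probability measure on $\mathbb L^n$ with weights proportional to $p$. On each rounding cell in $D$, the function $\log p$ varies by at most $Cn^{-6}$. Therefore
\begin{equation}\label{eq:dom}
\mu\le(1+Cn^{-6})\,\mathrm{Law}(\bar w).
\end{equation}
It follows that $\mu$ satisfies \eqref{eq:M}, with $\theta_0/2$ in place of $\theta_0$ and a larger $C_0$. It has the form \eqref{eq:density} with respect to counting measure on $\mathbb L^n$. We apply Propositions~\ref{prop:markov} and~\ref{prop:size} to $\mu$.

\emph{Step 2: removing rare states.} Put $A=(C_1+7)/\theta$. At most $n^{A+C_1}$ elements of $\mathcal L_i$ satisfy $\pi\ge n^{-A}$. By Markov's inequality, the event
\[
\{\pi(r_i,\omega_i)\ge n^{-A}\text{ for all }i=1,\dots,n\}
\]
has probability at least $1-n^{-6}$. Conditioning on it multiplies each $T_i$ by an indicator function, so the conditioned process $(S_i')$ is again a Markov chain. The process $(i,S_i')$, with the states at time $n$ made absorbing, is time-homogeneous. It has at most
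\[
(n+1)(2n^{13})^{2d}n^{A+C_1}
\]
states. Define $\phi(i,(w',r,\omega))=x_0+(h^{H_\alpha}w'^{\alpha})_{\alpha\le d}$.

\emph{Step 3: the error.} By \eqref{eq:dom} and Step 2, the chain can be realized on an extension of the probability space so that its $w$-component equals $\bar w$ outside an event of probability at most $Cn^{-6}$. Outside that event, $\max_i|\widehat X_{ih}-X_i^n|\le Cn^{-11}$. We always have $|\widehat X_t|\le Cn^2$, and $\|\max_i|X_i^n|\|_{L^4}\le C\sqrt{\log n}$ by Lemma~\ref{lem:moment}. Hence
\[
\big\|\max_i|\widehat X_{ih}-X_i^n|\big\|_{L^2}\le Cn^{-1}.
\]
By Lemma~\ref{lem:euler}, the error is at most $Cn^{-H_*/4}$. It is at most $\eps$ for some $n=2^m\le C\eps^{-4/H_*}$.

\emph{Step 4: computation.} On $\mathbb L$, all digits of depth greater than $12m$ vanish, and we discard these variables. This does not affect the estimates, and it leaves polynomially many variables and bonds. The numbers $\bar R^\alpha_l$, and hence the $G_\beta$, are computed from the weights of $K$ by Lemma~\ref{lem:weights}.

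The set $\{\pi\ge n^{-A}\}\subseteq\mathcal L_i$ is stable under deleting an entry of $\omega$ and under moving an entry of $r$ one step towards zero. Each of its elements has polynomially many possible one-step extensions, since $|y|\le n^{A}$ for every entry $(\beta,y)$. The set can therefore be listed in polynomial time, starting from $(0,\emptyset)$. Each value $T_i(s,s')$ is explicit up to a constant factor, which cancels in \eqref{eq:doob}. That formula gives the transition matrix once the states with $U_i=0$ are deleted.
\end{proof}

\section{Failure of polynomial bounds}\label{sec:lower}

We need a small-ball estimate whose exponent grows with the dimension. Its proof uses a power of a Gaussian kernel as a barrier, a standard device for controlled martingales; see \cite{AZ}.

\begin{lemma}\label{lem:smallball}
Let $\mathrm dZ_s=b_s\dd s+\sigma_s\dd B_s$ be a real It\^o process with continuous adapted coefficients and $\ua\le|\sigma_s|^2\le\oa$. Put $\vartheta=\ua/(2\oa)$. There is $c>0$ with the following property. Let $N\ge1$, $F\in L^2([0,\frac12];\R^N)$ and $\delta>0$, and set
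\[
\Xi=\int_0^{1/2}F(s)\dd Z_s,\qquad\Sigma=\int_0^{1/2}F(s)F(s)^\intercal\dd s .
\]
If $\E|\Xi-\Xi'|\le\delta$ for a random vector $\Xi'$ that takes at most $M$ values, then
\[
M\ge c\,\det(\ua\,\Sigma/\delta^2)^{\vartheta/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is invertible. Choose $b_0$ such that $\tau=\inf\{s:|b_s|\ge b_0\}\wedge\frac12$ satisfies $\P[\tau<\frac12]\le\frac14$. For $z\in\R^N$, put
\[
D_s=\int_0^sF\dd Z-z,\qquad Q_s=\delta^2\id+\ua\int_s^{1/2}F(u)F(u)^\intercal\dd u,
\]
and
\[
U_s=(\det Q_s)^{-\vartheta/2}\exp\big(-\tfrac\vartheta2D_s^\intercal Q_s^{-1}D_s\big).
\]
Write $\xi=F^\intercal Q^{-1}D$. By It\^o's formula, the drift of $U$ equals $U$ times
\[
\tfrac\vartheta2(\ua-|\sigma_s|^2)F^\intercal Q^{-1}F-\tfrac\vartheta2(\ua-\vartheta|\sigma_s|^2)\xi^2-\vartheta\xi b_s
\le-\tfrac{\vartheta\ua}4\xi^2+\vartheta|\xi b_s|\le\vartheta b_s^2/\ua .
\]
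Thus $e^{-\vartheta b_0^2(s\wedge\tau)/\ua}U_{s\wedge\tau}$ is a nonnegative supermartingale, and $U_0\le\det(\ua\Sigma)^{-\vartheta/2}$. On the event $\{\tau=\frac12,\ |\Xi-z|\le4\delta\}$ we have $U_\tau\ge\delta^{-N\vartheta}e^{-8\vartheta}$. This event therefore has probability at most $C\det(\ua\Sigma/\delta^2)^{-\vartheta/2}$, where $C$ does not depend on $N$, $F$, $\delta$ or $z$. By Markov's inequality, the union of these events over the values $z$ of $\Xi'$ has probability at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(i) Let $k=k^\alpha$ and $\mathrm dZ_s=b^\alpha(X_s)\dd s+(\sigma(X_s)\dd B_s)^\alpha$. For $0<x\le\frac12$, put
\[
\Xi(x)=\int_0^{1/2}k(\tfrac12+x-s)\dd Z_s .
\]
As in the first step of the main proof in \cite{FGW},
\[
x_0^\alpha+\Xi(x)=\E\Big[X^\alpha_{1/2+x}-\int_0^xk(x-u)\,b^\alpha(X_{1/2+u})\dd u\,\Big|\,\F_{1/2}\Big].
\]
Replacing $X$ by $\widehat X$ changes the right-hand side by at most $C\eps$ in $L^1$. Since the chain is adapted, the result is a function of $S_{n/2}$.

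Let $F_1,\dots,F_N$ be linear combinations of the functions $s\mapsto k(\frac12+x-s)$, each with coefficients whose absolute values sum to at most one. Let $\Sigma$ be their Gram matrix on $[0,\frac12]$. Lemma~\ref{lem:smallball} with $\delta=CN\eps$ gives
\begin{equation}\label{eq:lower}
M\ge c\,\det\big(\ua\,\Sigma/(CN\eps)^2\big)^{\vartheta/2}.
\end{equation}
For every $N$ we can choose the $F_l$ linearly independent. Then $M\ge c_N\eps^{-\vartheta N}$, and it suffices to take $N\ge A/\vartheta$.

(ii) Write $X=(X^1,X^2)$ for the given process and take $Z=B$. Fix $x_1,\dots,x_N$ such that the translates $k(x_l+\cdot)$ are linearly independent, and put $\Xi=(\Xi(x_l))_{l\le N}$. Constants may now depend on these points.

Integration by parts shows that $\Xi$ is a linear function of $X|_{[0,1/2]}$ that is bounded for the uniform norm. On the other hand,
\[
\Xi(x)=X^2_{1/2+x}-\int_0^xk(x-u)\dd X^1_{1/2+u}.
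\]
Replacing $k$ by $k(\eps+\cdot)$ in this formula causes an $L^2$-error of at most $C\eps^H$. After integration by parts, the result is a linear function of $X|_{[1/2,1]}$ with norm at most $C\eps^{-1/2}$.

Evaluate these two linear functions at $\widehat X$. This gives a function $\Xi^-$ of $(S_i)_{i\le n/2}$ and a function $\Xi^+$ of $(S_i)_{i\ge n/2}$, with $\E|\Xi-\Xi^\pm|\le C\eps^\gamma$ for $\gamma=\min\{H,\frac12\}$. By the Markov property, $\Xi'=\E[\Xi^+\mid S_0,\dots,S_{n/2}]$ is a function of $S_{n/2}$. Moreover,
\[
\E|\Xi^--\Xi'|\le\E|\Xi^--\Xi^+|\le C\eps^\gamma .
\]
Lemma~\ref{lem:smallball} yields $M\ge c_N\eps^{-\gamma\vartheta N}$, and $N$ is arbitrary.
\end{proof}

\section{Application to fractional and regular kernels}\label{sec:examples}

\subsection{Kernels satisfying condition (K)}

\begin{example}
\begin{enumerate}
\item[(a)] For $k(t)=t^{H-1/2}/\Gamma(H+\frac12)$ with $H\in(0,1)$, take $R(t)=t^{1/2-H}/\Gamma(\frac32-H)$. If $H\ne\frac12$, the translates of $k$ are linearly independent, because their analytic continuations have distinct branch points. Theorem~\ref{thm:lower} then applies as well.
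\item[(b)] Let $k$ be completely monotone with $ct^{H-1/2}\le k(t)\le Ct^{H-1/2}$ near zero, where $H\in(0,\frac12)$. This includes the gamma and Mittag-Leffler kernels. By \cite[Theorem 5.5.4]{GLS}, there is a completely monotone function $L$ with $k*L=1$. Since $L$ is nonincreasing, $L(t)\int_0^tk\le1$, so $L(t)\le Ct^{-H-1/2}$ near zero. Every completely monotone $f$ satisfies $|f^{(j)}(t)|\le C_jt^{-j}f(t/2)$. Hence (K) holds with $R=1*L$.
\item[(c)] Let $k\in C^3([0,1])$ with $k(0)\ne0$, and extend it to a compactly supported $C^3$ function on $[0,\infty)$. The equation $k(0)R+k'*R=1$ has a $C^3$ solution whose derivatives grow at most exponentially, as one sees by differentiating it and applying Gronwall's inequality. Hence (K) holds with $H=\frac12$.
\end{enumerate}
\end{example}

\begin{example}[an exponential gap]\label{ex:delay}
Let $d=1$ and $k(t)=1+(t-\frac12)_+^4$, and assume (A). By Theorem~\ref{thm:main}, $\eps^{-C}$ states suffice. We show that an adapted chain needs at least $c\exp(c\,\eps^{-2/11})$ states.

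We have $k(\frac12+x-s)=1+(x-s)_+^4$. Its fifth difference in $x$ with step $u$ is, as a function of $s$, supported in an interval of length $5u$, and its squared $L^2$-norm is $cu^9$. Taking $N\asymp1/u$ such differences with disjoint supports gives $\Sigma=c'u^9\id$ in \eqref{eq:lower}. If $u$ is a sufficiently large multiple of $\eps^{2/11}$, the determinant there is at least $e^N$, which proves the claim.
\end{example}

\subsection{Path functionals and rough volatility}

\begin{corollary}
Suppose that (A) and (K) hold, and let $\Phi$ be Lipschitz continuous. Given the weights \eqref{eq:weights}, the number
\[
\E\,\Phi\Big(X_1,\int_0^1X_t\dd t,\max_{t\le1}X^1_t\Big)
\]
can be computed up to an error $\eps$ by a deterministic backward recursion with $\eps^{-C}$ operations and function evaluations.
\end{corollary}

\begin{proof}
The running sum and the running maximum of the $w$-component of the chain take polynomially many values, since $w_i\in\mathbb L$. Adding them to the state preserves the Markov property.
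\end{proof}

\begin{example}[rough Bergomi model]\label{ex:bergomi}
Let $H\in(0,1)$, $v_0,\eta>0$ and $|\varrho|<1$. Put
\[
X^1_t=\sqrt{2H}\int_0^t(t-s)^{H-\frac12}\dd B^1_s,\qquad X^2=\varrho B^1+\sqrt{1-\varrho^2}\,B^2 .
\]
The pair $X$ satisfies (A) and (K). In the model of \cite{BFG}, the log-price is
\[
P_t=\int_0^tf(s,X_s^1)\dd X_s^2-\frac12\int_0^tf(s,X_s^1)^2\dd s,\qquad f(t,x)=\sqrt{v_0}\,e^{\eta x/2-\eta^2t^{2H}/4}.
\]
Let $P^0$ be the left-point Riemann sum with dyadic mesh $1/n_0$, and with $f$ replaced by $f\wedge n_0$. The Burkholder--Davis--Gundy inequality and the lognormal moments of $f$ give $\E\sup_t|P_t-P^0_t|\le Cn_0^{-\gamma}$ for some $\gamma\in(0,1)$.

Take a chain approximation of $X$ with error $n_0^{-3}$ and $n\ge n_0$ steps. The same Riemann sum, computed from $\widehat X$, differs from $P^0$ by at most $Cn_0^2(1+\sup|X|)\sup|X-\widehat X|$. Round its increments to $n_0^{-2}\Z$, and add to the state the running sum and the value of $\widehat X$ at the last coarse grid point. The resulting chain has $n_0^C$ states and approximates $(X,P)$ with expected uniform error $Cn_0^{-\gamma}$.

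For $|\varrho|=1$ and $H\ne\frac12$, Theorem~\ref{thm:lower}(ii) rules out a polynomial bound already for the pair $X$.
\end{example}

\appendix
\section{Estimates for the convolution quadrature}

For fixed $\rho\in\R$ and all $l\le n$ with $l+\rho>-1$,
\begin{equation}\label{eq:gamma}
\int_0^\infty e^{Chu}u^\rho\gamma_l(u)\dd u=\frac{\Gamma(l+\rho+1)}{l!}(1-Ch)^{-l-\rho-1}\le C'(1+l)^\rho .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
For small $|\zeta|$ we have $\sum_lf_l\zeta^l=h^{-1}\widehat f((1-\zeta)/h)$, where $\widehat f$ is the Laplace transform. Since $\widehat k(z)\widehat R(z)=z^{-2}$, the generating functions of $\bar k$ and $\bar R$ have product $(1-\zeta)^{-2}$. This proves the first assertion.

Let $(f,\rho)$ be $(k,H-\frac12)$ or $(R,\frac12-H)$. For $l\ge j$ we have $\nabla^j\gamma_l=(-1)^j\gamma_l^{(j)}$, with $\nabla$ acting on $l$. Integration by parts gives $\nabla^jf_l=h^j(f^{(j)})_l$; the boundary terms vanish because $\rho>-1$. By (K) and \eqref{eq:gamma},
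\[
|\nabla^jf_l|\le Ch^\rho(1+l)^{\rho-j}.
\]
For $l<j$, the same bound follows from the case $j=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
Put $K^h(t)=K_l$ for $t\in[lh,(l+1)h)$. For such $t$ and $3\le l<n$, condition (K) gives
\[
|k(hu)-k(t)|\le Ch^{H-\frac12}e^{Chu}\,|u-t/h|\,\big(u^{H-\frac32}+l^{H-\frac32}\big).
\]
The density $\gamma_l$ has mean and variance $l+1$. By the Cauchy--Schwarz inequality and \eqref{eq:gamma}, $|k_l-k(t)|\le Ch^{H-1/2}l^{H-1}$. The cells $l\le2$ contribute at most $Ch^{2H}$ to the squared $L^2$-error. Summing over $l$, we obtain $\|K-K^h\|_{L^2(0,1)}\le Ch^{H_*/2}$.

Let $p=4/H_*$. Condition (K) implies
\[
\|K\|_{L^2(0,u)}+\|K(u+\cdot)-K\|_{L^2(0,1)}\le Cu^{H_*},\qquad u\le1 .
\]
The standard estimates in \cite[Lemmas 2.4 and 3.1]{ALP} therefore give $\sup_{t\le1}\|X_t\|_{L^p}<\infty$ and $\|X_t-X_s\|_{L^p}\le C|t-s|^{H_*}$.

Put $e_i=\|X_{ih}-X^n_i\|_{L^p}$. The scheme is a stochastic convolution with kernel $K^h$ and coefficients frozen at the grid points. By the Burkholder--Davis--Gundy and Minkowski inequalities,
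\[
e_i^2\le Ch^{H_*}+C\sum_{l=1}^ih|K_{i-l}|^2e_{l-1}^2 .
\]
Lemma~\ref{lem:weights} yields
\[
\sum_{l<n}h|K_l|^2e^{-\lambda(l+1)h}\le C\int_0^\infty t^{2H_*-1}e^{-\lambda t}\dd t,
\]
which is small for large $\lambda$. Multiplying the previous inequality by $e^{-\lambda ih}$ and maximizing over $i$ gives $\max_ie_i\le Ch^{H_*/2}$. Hence
\[
\big\|\max_i|X_{ih}-X_i^n|\big\|_{L^p}\le Cn^{1/p}h^{H_*/2}=Ch^{H_*/4}.
\]
By Kolmogorov's criterion, the H\"older seminorm of $X$ of order $H_*/4$ belongs to $L^p$. This controls $X$ between the grid points and completes the proof.
\end{proof}

\end{document}
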